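\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newtheorem{assum}{Assumption}
\renewcommand{\theassum}{\Alph{assum}}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gaussian Fluctuations for Kac's Particle System\\ without Angular Cutoff
\footnotetext{\emph{MSC}: 60K35, 60F17, 60B12, 82C40, 35Q20.
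\emph{Keywords}: Kac's process, Boltzmann equation, grazing collisions, central limit theorem, weighted Sobolev spaces.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kac's particle system is the basic microscopic model for the spatially homogeneous Boltzmann equation. Its fluctuations are known to be Gaussian when grazing collisions are removed, and for some Maxwellian models. We prove a functional central limit theorem in dimension three with no cutoff, for hard and moderately soft potentials. This includes all inverse power forces $r^{-s}$ with $s>3$. For hard potentials the initial law can be any probability measure with sufficiently many moments. We view the fluctuations as the solution of a linear equation with a random drift operator, inside a chain of Hilbert and Banach spaces. This operator loses derivatives and weights, but we show that it satisfies a one-sided bound in a weighted Sobolev space, even when its coefficients are given by an atomic measure.
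\end{abstract}

\section{Introduction}

The systems studied in this paper were proposed by \citet{kac} as a model of a spatially homogeneous gas. There are $N$ particles, with velocities $V^1_t,\dots,V^N_t\in\rr^3$, which change only through binary elastic collisions. A pair with relative velocity $z$ is deflected by an angle $\theta$ at rate $N^{-1}|z|^\gamma\beta(d\theta)$. If the molecules interact through a force of infinite range, then $\beta$ has infinite mass near $0$, and each pair collides infinitely often in every time interval. One then speaks of a kernel \emph{without angular cutoff}.

As $N\to\infty$, the empirical measure
\[\mu^N_t=\frac1N\sum_{i=1}^N\delta_{V^i_t}\]
approaches a solution $f_t$ of the Boltzmann equation. We are interested in the next order, that is, in the process $\sigma^N_t=\sqrt N(\mu^N_t-f_t)$. Theorem \ref{thm:lln} shows that it stays bounded in probability in the dual of a weighted Sobolev space. Our main result, Theorem \ref{thm:clt}, shows that it converges to the solution of the linearized Boltzmann equation forced by a Gaussian noise. Both theorems hold when $-1<\gamma\le1$ and $\int\theta\,\beta(d\theta)<\infty$.

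The fluctuation problem for Kac's models goes back at least to \citet{mckean}. It was solved for the one-dimensional caricature by \citet{tanaka} and for gases with cutoff potentials by \citet{uchiyama}. A spatially dependent model with bounded rates was treated by \citet{meleard}, and the deterministic hard sphere gas by \citet{bgss}. Without cutoff, the closest result we know is that of \citet{fourMel}. It concerns two-dimensional Maxwell molecules ($\gamma=0$), whose collision rate does not depend on the velocities. We know of no central limit theorem without cutoff when $\gamma\ne0$.

For such kernels even the law of large numbers is recent. After the work of \citet{mm} on hard spheres and Maxwell molecules, it was obtained for hard potentials by \citet{heydecker} and \citet{lxz24}, and for moderately soft potentials by \citet{fourMis} and \citet{lxz26}. Rates of convergence are usually given in Wasserstein distances. In these distances $N$ points of $\rr^3$ cannot approximate a bounded density better than to order $N^{-1/3}$, so such estimates do not reach the scale of the fluctuations.

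Our starting point is the method of \citet{remenik}, who proved a central limit theorem for agents meeting at bounded rates, building on \citet{metiv} and \citet{meleard}. One writes the equation for $\sigma^N_t$ as an exactly linear one, whose drift operator $J^N_t$ depends on both $\mu^N_t$ and $f_t$. One then bounds $J^N_t$ uniformly over these arguments, and estimates the drift and the martingale in different members of a chain of embedded spaces. A compact link in the chain gives tightness, and the limit is identified in a larger dual space. The same linearization was used for hard spheres by \citet{norris}.

In our problem $J^N_t$ loses derivatives, because of grazing collisions, and weights, because the rates are unbounded. Its coefficients are also singular at each of the $N$ atoms of $\mu^N_t$. We replace its boundedness by an upper bound on its quadratic form in a weighted space of type $H^3$. (For diffusions, one-sided bounds of this kind were used by \citet{kurtzXiong}.) The main observation is that collisions conserve affine functions. Near each atom we can therefore subtract from the test function its first order Taylor polynomial, and then Hardy's inequality absorbs the singularity. For the terms of top order we use the computation behind the cancellation lemma of \citet{advw}. For large velocities we use the fact, exploited by \citet{heydecker} in a coupling argument, that without cutoff the Povzner constant is unbounded as a function of the order of the weight. For soft potentials we also remove the encounters at relative speed below $N^{-1/7}$, and control them by the norm of $\sigma^N_t$ itself.

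Section \ref{sec:model} defines the model. The law of large numbers is stated in Section \ref{sec:lln} and the central limit theorem in Section \ref{sec:clt}. Section \ref{sec:proofs} is devoted to the proofs.

\section{Description of the Model}\label{sec:model}

\subsection{Introductory example}

\begin{ex}\label{ex:power}
Suppose that two molecules at distance $r$ repel each other with a force proportional to $r^{-s}$, where $s>2$. Classical scattering theory gives
\[\gamma=\frac{s-5}{s-1},\qquad \beta(d\theta)\sim c\,\theta^{-1-\nu}d\theta\quad(\theta\to0),\qquad\nu=\frac2{s-1};\]
see \citet{villani}. The potential is called hard if $s>5$, Maxwellian if $s=5$ and soft if $s<5$. The measure $\beta$ is infinite for every $s$. Each of the conditions $\gamma>-1$ and $\int\theta\,\beta(d\theta)<\infty$ is equivalent to $s>3$.
\end{ex}

\subsection{Description of the general model}

\begin{assum}\label{as:A}
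We have $\gamma\in(-1,1]$, and $\beta$ is a measure on $(0,\pi/2]$ with infinite total mass such that $\int\theta\,\beta(d\theta)<\infty$.
\end{assum}

Restricting to $\theta\le\pi/2$ is no loss, since exchanging the two outgoing velocities does not change $\mu^N_t$. Assumption \ref{as:A} is in force throughout.

For $z\neq0$, let $de$ be the uniform probability on the circle of unit vectors $e\perp z$, and put
\[z_\alpha(e)=\cos\alpha\,\big(z\cos\alpha+|z|\,e\sin\alpha\big),\qquad 0\le\alpha<\pi/2.\]
A collision with parameters $(\theta,e)$ between velocities $v$ and $w$, with $z=v-w$, produces
\begin{equation}\label{eq:coll}
v'=w+z_{\theta/2}(e),\qquad w'=v+w-v'=w+z_{(\pi-\theta)/2}(-e).
\end{equation}
We write $\Phi_0=\Phi_0(z)=|z|^\gamma$ and $\Delta\varphi=\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)$, and we define
\[A\varphi(v,w)=\iint\Delta\varphi\,de\,\beta(d\theta),\qquad
\Gamma(\varphi_1,\varphi_2)(v,w)=\iint\Delta\varphi_1\,\Delta\varphi_2\,de\,\beta(d\theta).\]
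The four velocities lie on the sphere with diameter $[v,w]$, and $|v'-v|=|w'-w|=|z|\sin(\theta/2)$. Hence
\begin{equation}\label{eq:incr}
|\Delta\varphi|\le\theta\,|z|\sup|\nabla\varphi|,
\end{equation}
where the supremum is over the ball bounded by that sphere. For $C^1$ test functions, $\Phi_0A\varphi$ and $\Phi_0\Gamma(\varphi_1,\varphi_2)$ are therefore continuous symmetric functions on $\rr^6$ which vanish on the diagonal.

By \emph{Kac's process} we mean any c\`adl\`ag solution $V_t=(V^1_t,\dots,V^N_t)$ of the martingale problem for
\[\Omega_NF(V)=\frac1N\sum_{i<j}|V^i-V^j|^\gamma\iint\big[F(V'_{ij})-F(V)\big]\,de\,\beta(d\theta),\qquad F\in C^1_c(\rr^{3N}),\]
where $V'_{ij}$ is the configuration after the collision of particles $i$ and $j$. Solutions exist for every initial law \citep[Theorem 4.5.4]{ethKur}, and they conserve momentum and energy. We will not need uniqueness.

Write $\br\rho\varphi=\int\varphi\,d\rho$, $\jb v=(1+|v|^2)^{1/2}$ and $E_q(\rho)=\int\jb v^q\rho(dv)$. A weakly continuous family of probability measures $(f_t)_{t\le T}$ with bounded second moments is a \emph{weak solution} of the Boltzmann equation if
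\begin{equation}\label{eq:boltz}\tag{S1}
\br{f_t}\varphi=\br{f_0}\varphi+\frac12\int_0^t\br{f_s\otimes f_s}{\Phi_0A\varphi}\,ds\qquad\text{for all }\varphi\in C^1_c(\rr^3).
\end{equation}

\section{Law of large numbers for $\mu^N_t$}\label{sec:lln}

Let $B_R$ be the ball of radius $R$ centered at the origin. For $n\ge7$ and $\delta\in[0,1]$, let $\cH_{n,\delta}$ be the Hilbert space of functions in $H^3_{\rm loc}(\rr^3)$, or in $H^4_{\rm loc}(\rr^3)$ if $\delta>0$, for which
\[\|\varphi\|_{n,\delta}^2=\int\big(|D^3\varphi|^2+\delta^2|D^4\varphi|^2\big)\jb v^{-2n}\,dv+\int_{B_1}\varphi^2\,dv<\infty .\]
Proposition \ref{prop:one} below provides an integer $n_0\ge7$ which depends only on $\gamma$ and $\beta$. We fix
\[m=n_0+2,\qquad p=6m,\qquad \cH_2=\cH_{m,0}.\]
Dual spaces are denoted by a prime.

\begin{assum}\label{as:B}\mbox{}
\begin{itemize}
\item[(B1)] $(f_t)_{t\le T}$ is a weak solution of \eqref{eq:boltz} with $\sup_{t\le T}E_p(f_t)<\infty$.
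\item[(B2)] If $\gamma\le0$, the measures $f_t$ have densities and $\sup_{t\le T}\|f_t\|_\infty<\infty$.
\item[(B3)] The sequences of real random variables $E_p(\mu^N_0)$ and $\|\sigma^N_0\|_{\cH_2'}$ are tight.
\end{itemize}
\end{assum}

\begin{teo}\label{thm:lln}
Under Assumption \ref{as:B},
\[\lim_{K\to\infty}\ \sup_N\ \pp\Big(\sup_{t\le T}\|\mu^N_t-f_t\|_{\cH_2'}>\frac K{\sqrt N}\Big)=0.\]
\end{teo}

For independent initial velocities whose law is not a Dirac mass, the rate cannot be improved at any time, as one sees by testing against the conserved momentum.

\section{Central limit theorem for $\mu^N_t$}\label{sec:clt}

\subsection{General setting}

Let $\cH_1=\cH_{m-2,1}$, and let $\cC$ be the Banach space of $C^1$ functions with finite norm $\sup_v\jb v^{-2m}(|\varphi(v)|+|\nabla\varphi(v)|)$. We will check that
\begin{equation}\label{eq:chain}
\cH_1\hookrightarrow\cH_2\hookrightarrow\cC,
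\end{equation}
where the first embedding is compact and has dense range. Thus $\cH_2'$ is compactly embedded in $\cH_1'$. Individual collisions will be estimated in $\cC$, the size of $\sigma^N_t$ will be measured in $\cH_2'$, and convergence will take place in $\cH_1'$.

For a radial function $\Phi$ and a finite measure $\rho$, define
\[J[\Phi,\rho]\varphi(v)=\int\Phi(v-w)\,A\varphi(v,w)\,\rho(dw),\qquad J_t=J[\Phi_0,f_t].\]
Under (B1) and (B2), $J_t$ is bounded from $\cH_1$ to $\cH_2$, uniformly in $t\le T$ (Proposition \ref{prop:bd}). Its adjoint $J_t^*:\cH_2'\to\cH_1'$ is the Boltzmann operator linearized around $f_t$.

\subsection{Statement of the theorem}

\begin{teo}\label{thm:clt}
Suppose that Assumption \ref{as:B} holds and that $\sigma^N_0$ converges in distribution in $\cH_1'$ to some $\sigma_0$. Then $\sigma^N$ converges in distribution in $D([0,T],\cH_1')$ to a process $\sigma$ which solves
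\begin{equation}\label{eq:clt}\tag{S2}
\sigma_t=\sigma_0+\int_0^tJ_s^*\sigma_s\,ds+Z_t .
\end{equation}
Here $Z$ is a continuous centered Gaussian process in $\cH_1'$, independent of $\sigma_0$, with
\begin{equation}\label{eq:cov}
\ee\big[Z_t(\varphi_1)Z_{t'}(\varphi_2)\big]=\frac12\int_0^{t\wedge t'}\br{f_s\otimes f_s}{\Phi_0\Gamma(\varphi_1,\varphi_2)}\,ds .
\end{equation}
The paths of $\sigma$ are continuous in $\cH_1'$ and bounded in $\cH_2'$. In this class the solution of \eqref{eq:clt} is unique, both pathwise and in distribution.
\end{teo}

The hypotheses on the initial configuration allow dependent and deterministic data. In the independent case they hold automatically.

\begin{teo}\label{thm:iid}
Assume (B1) and (B2), and let $V^1_0,\dots,V^N_0$ be independent with law $f_0$. Then the hypotheses of Theorem \ref{thm:clt} hold, with $\sigma_0$ centered Gaussian and
$\ee[\sigma_0(\varphi)^2]=\br{f_0}{\varphi^2}-\br{f_0}\varphi^2$. The limit $\sigma$ is a centered Gaussian process.
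\end{teo}

\subsection{Application to concrete kernels}

\begin{ex}[Continuation of Example \ref{ex:power}]
If $s>5$, then (B2) is void. A solution satisfying (B1) exists for every $T$ and every $f_0$ with $E_p(f_0)<\infty$: it is obtained as a limit of solutions with cutoff, using \eqref{eq:povzner} below; see \citet{fourMou} and \citet{luMou}. So for hard potentials Theorem \ref{thm:iid} applies to every initial law with a finite moment of order $p$, including atomic ones.

If $3<s\le5$, the theorems apply on any interval on which (B1) and (B2) hold. For smooth and rapidly decaying initial densities this is every bounded interval; see \citet{silvestre} and \citet{isv}.
\end{ex}

\begin{ex}
A Maxwellian $f_t\equiv\mathcal M$ satisfies (B1) and (B2). Since collisions preserve $\mathcal M\otimes\mathcal M$, the integrand in \eqref{eq:cov}, including the factor $\frac12$, equals $-2\br{\mathcal M}{\varphi J_s\varphi}$ when $\varphi_1=\varphi_2=\varphi$. This is the fluctuation--dissipation relation of the fluctuating Boltzmann equation.
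\end{ex}

\begin{remark}
Our results are on bounded time intervals, and we have not tried to optimize $p$. The inverse power forces with $2<s\le3$ are not covered.
\end{remark}

\section{Proofs of the Results}\label{sec:proofs}

The values of constants may change from one occurrence to the next. In Section \ref{sec:drift}, $C$ depends only on $\gamma$ and $\beta$, while $C_n$ may also depend on $n$; this distinction is essential there. Elsewhere $C$ may also depend on $m$, $T$ and $f$. No constant depends on $N$.

\subsection{Preliminary computations}

Let $R\ge1$ and $n\ge7$. By Poincar\'e's inequality there is a quadratic polynomial $P$ with
\[\|\varphi-P\|_{H^3(B_R)}\le CR^3\|D^3\varphi\|_{L^2(B_R)}\le C_nR^{n+3}\|\varphi\|_{n,0}.\]
Also $\|P\|_{H^3(B_R)}\le CR^{7/2}\|P\|_{L^2(B_1)}$. Consequently
\begin{equation}\label{eq:loc}
\|\varphi\|_{H^3(B_R)}\le C_nR^{2n}\|\varphi\|_{n,0},
\end{equation}
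and Sobolev's embedding on unit balls gives
\begin{equation}\label{eq:sob}
|\varphi(v)|+|\nabla\varphi(v)|+[\nabla\varphi]_{C^{1/2}(v+B_1)}\le C_n\jb v^{2n}\|\varphi\|_{n,0}.
\end{equation}
This proves the second embedding in \eqref{eq:chain}. The first one is compact by Rellich's theorem, because
$\int_{|v|>R}|D^3\varphi|^2\jb v^{-2m}\le R^{-4}\|\varphi\|^2_{\cH_1}$. Its range is shown to be dense after \eqref{eq:Uw}.

By \eqref{eq:incr},
\begin{equation}\label{eq:AC}
|\Delta\varphi|\le C\theta|z|(\jb v+\jb w)^{2m}\|\varphi\|_\cC,\qquad|\Phi_0A\varphi|\le C(\jb v+\jb w)^{2m+2}\|\varphi\|_\cC .
\end{equation}
Under (B1), equation \eqref{eq:boltz} thus extends to $\varphi\in\cC$ by truncation. Subtracting it from Dynkin's formula for $\br{\mu^N_t}\varphi$ we obtain, in $\cH_2'$,
\begin{equation}\label{eq:semi}
\sigma^N_t=\sigma^N_0+\int_0^tb^N_s\,ds+Z^N_t,\qquad b^N_s(\varphi)=\frac{\sqrt N}2\br{\mu^N_s\otimes\mu^N_s-f_s\otimes f_s}{\Phi_0A\varphi}.
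\end{equation}
Here $Z^N$ is a martingale given the initial configuration, since the velocities are bounded by conservation of energy. Its jumps are $N^{-1/2}(\delta_{v'}+\delta_{w'}-\delta_v-\delta_w)$, and its predictable brackets are
\begin{equation}\label{eq:bracket}
\big\langle Z^N(\varphi_1),Z^N(\varphi_2)\big\rangle_t=\frac12\int_0^t\br{\mu^N_s\otimes\mu^N_s}{\Phi_0\Gamma(\varphi_1,\varphi_2)}\,ds .
\end{equation}
Let $Q^N_t$ be the compensator of $\sum_{s\le t}\|Z^N_s-Z^N_{s-}\|^2_{\cH_2'}$. By \eqref{eq:chain} and \eqref{eq:AC},
\begin{equation}\label{eq:trace}
\frac{d}{dt}Q^N_t\le CE_{4m+3}(\mu^N_t)\le CE_p(\mu^N_t).
\end{equation}

\begin{lem}\label{lem:mom}
If the sequence $E_p(\mu^N_0)$ is tight, then so is $\sup_{t\le T}E_p(\mu^N_t)$.
\end{lem}

\begin{proof}
Let $c=\cos^2(\theta/2)$. From \eqref{eq:coll},
\[\jb{v'}^2=c\jb v^2+(1-c)\jb w^2+Y,\qquad\jb{w'}^2=(1-c)\jb v^2+c\jb w^2-Y,\]
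where $|Y|\le\theta|v\times w|\le\theta|z|\min(|v|,|w|)$. The convexity of $x\mapsto x^{p/2}$ and the mean value theorem give
$\Delta\jb\cdot^p\le p(\jb v^2+\jb w^2)^{p/2-1}|Y|$. Since $0<1+\gamma\le2$, it follows that
\begin{equation}\label{eq:povzner}
\Phi_0A\jb\cdot^p(v,w)\le C\big(\jb v^p\jb w+\jb v\jb w^p\big).
\end{equation}
As $E_2(\mu^N_t)$ is constant in time, $\exp(-CE_2(\mu^N_0)t)E_p(\mu^N_t)$ is a nonnegative supermartingale given the initial configuration. The maximal inequality gives the result.
\end{proof}

\subsection{The drift operator}\label{sec:drift}

This part is deterministic. Fix a smooth nondecreasing function $\chi:(0,\infty)\to(0,1]$ with $\chi(r)=r^2$ for $r\le1/2$ and $\chi(r)=1$ for $r\ge1$. For $\ep\in(0,1]$ put
\[\Phi_\ep(z)=|z|^\gamma\chi(|z|/\ep).\]
There is a constant $C_0$ such that every function $\Phi$ of the form $\Phi_\ep$ or $\Phi_\ep\jb{z/k}^{-1}$, with $\ep\in[0,1]$ and $k\ge1$, satisfies
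\begin{equation}\label{eq:C0}
|D^j\Phi|\le C_0|z|^{-j}\Phi,\qquad0\le j\le4 .
\end{equation}
We say that $\bar\Phi$ \emph{dominates} $\Phi$ if $\bar\Phi\le\Phi_0$ and $|D^j\Phi|\le2C_0|z|^{-j}\bar\Phi$ for $0\le j\le4$. For instance, if $0\le\ep\le r$, then $\Phi_\ep\mathbf 1_{B_r}$ dominates $\Phi_\ep-\Phi_r$. The mass that $\rho$ places near the singularity is measured by
\[S_r(\Phi,\rho)=\sup_v\int_{|v-w|\le r}\Phi(v-w)^2\rho(dw).\]
Finally, $J^k[\Phi,\rho]$ denotes the operator $J[\Phi,\rho]$ with $\Phi$ replaced by $\Phi\jb{z/k}^{-1}$ and $\beta$ by its restriction to $(1/k,\pi/2]$. By \eqref{eq:AC}, if $\varphi\in\cC$ and $E_p(\rho)<\infty$, then
\begin{equation}\label{eq:Jk}
J^k[\Phi_\ep,\rho]\varphi\xrightarrow[k\to\infty]{}J[\Phi_\ep,\rho]\varphi\quad\text{pointwise, dominated by a multiple of }\jb v^{2m+2}.
\end{equation}

\subsubsection{Averages over circles}

Let $K_\alpha u(z)=\int u(z_\alpha(e))\,de$. This is the composition of the dilation by $\cos\alpha$ with a spherical mean, which is a symmetric operator on each sphere. Its adjoint in $L^2(\rr^3)$ is therefore
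\begin{equation}\label{eq:adj}
K_\alpha^*G(z)=\cos^{-3}\!\alpha\int G\big(z+|z|\,e\tan\alpha\big)\,de .
\end{equation}
The argument of $G$ has modulus $|z|/\cos\alpha$. By Jensen's inequality, $K_\alpha$ thus has norm at most $\cos^{-3/2}\alpha$ on $L^2(W\,dz)$ whenever $W\ge0$ is radial and nonincreasing. Define
\[\cG=\int(K_{\theta/2}-I)\,\beta(d\theta),\qquad
\cK=\int\Big[\theta K_{\theta/2}+\int_0^{\theta/2}K_t\,dt+\sin^3(\theta/2)\,K_{(\pi-\theta)/2}\Big]\beta(d\theta).\]
Since $\sin^{3/2}(\theta/2)\le\theta$, we have for every such $W$
\begin{equation}\label{eq:KW}
\|\cK u\|_{L^2(W)}\le C\|u\|_{L^2(W)} .
\end{equation}

\begin{lem}\label{lem:K}
For smooth $u$, $z\ne0$ and $0\le j\le4$,
\begin{align}
|K_\alpha u-u|&\le|z|\int_0^\alpha K_t|\nabla u|\,dt,\label{eq:K1}\\
|D^jK_\alpha u|&\le C\sum_{i=0}^j\cos^i\!\alpha\;|z|^{i-j}K_\alpha|D^iu|,\label{eq:K2}\\
|D^jK_\alpha u-K_\alpha D^ju|&\le C\alpha\sum_{i=1}^j|z|^{i-j}K_\alpha|D^iu|.\label{eq:K3}
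\end{align}
\end{lem}

\begin{proof}
The first bound follows from $|\partial_\alpha z_\alpha(e)|=|z|$. For the others, choose in a cone around a given point an orthonormal basis $e_1(z),e_2(z)$ of $z^\perp$ which is smooth and homogeneous of degree $0$. By rotation invariance, its derivatives can be bounded independently of the direction of the point. Then $K_\alpha u$ is the average over $\phi\in[0,2\pi]$ of $u\circ G$, where $G(z)=z_\alpha(e_1(z)\cos\phi+e_2(z)\sin\phi)$. For $1\le l\le4$,
\[|D^lG|\le C\cos\alpha\,|z|^{1-l},\qquad|D^l(G-\mathrm{id})|\le C\alpha|z|^{1-l}.\]
By the chain rule, $D^j(u\circ G)$ is a sum of terms in which $(D^iu)\circ G$ is multiplied by $i$ derivatives of $G$ of total order $j$. This gives \eqref{eq:K2}. If $i<j$, one of these derivatives has order at least two, and so carries a factor $\alpha$. If $i=j$, each of them equals $I+O(\alpha)$. This gives \eqref{eq:K3}.
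\end{proof}

\subsubsection{The singularity at a fixed velocity}

Given $w\in\rr^3$ and $\varphi\in H^3_{\rm loc}$, set
\[\psi(z)=\varphi(w+z)-\varphi(w)-\nabla\varphi(w)\cdot z,\qquad U_0=\sum_{i=0}^3|z|^{i-3}|D^i\psi|.\]
Since $A$ vanishes on affine functions, \eqref{eq:coll} gives
\begin{equation}\label{eq:Apsi}
a(z):=A\varphi(w+z,w)=\cG\psi(z)+\int K_{(\pi-\theta)/2}\psi(z)\,\beta(d\theta).
\end{equation}

Let $R\ge1$. We call a radial weight $W\ge0$ \emph{admissible at scale $R$} if it is nonincreasing, it is constant on $B_R$, and $r^2W(r)$ is nonincreasing for $r\ge R$. The indicator function of $B_R$ is an example.

\begin{lem}\label{lem:hardy}
If $W$ is admissible at scale $R$, then
\[\|U_0\|^2_{L^2(W)}\le C\|D^3\psi\|^2_{L^2(W)}+CW(0)\|D^2\psi\|^2_{L^2(B_R)}.\]
\end{lem}

\begin{proof}
Let $h(r)$ be a component of $D^2\psi$ along a ray. Integrating by parts and using the Cauchy--Schwarz inequality,
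\begin{align*}
\int_0^Rh^2\,dr&\le2Rh(R)^2+4\int_0^Rr^2h'^2\,dr,\\
\int_R^\infty h^2W\,dr&\le2RW(0)h(R)^2+4\int_R^\infty r^2h'^2W\,dr .
\end{align*}
In the second line we used $\int_r^\infty W\le rW(r)$ for $r\ge R$. Moreover $Rh(R)^2\le C\int_{R/2}^Rr^2(h^2+h'^2)\,dr$. Integration over the directions gives the stated bound for $|z|^{-1}|D^2\psi|$.

Next, $\nabla\psi(z)=\int_0^1D^2\psi(tz)z\,dt$. Since $W$ is nonincreasing, $\|u(t\,\cdot)\|_{L^2(W)}\le t^{-3/2}\|u\|_{L^2(W)}$ for $t\le1$. Hence
\[\big\||z|^{-2}\nabla\psi\big\|_{L^2(W)}\le\int_0^1t^{-1/2}dt\;\big\||z|^{-1}D^2\psi\big\|_{L^2(W)} .\]
In the same way, $\psi(0)=0$ gives $\||z|^{-3}\psi\|_{L^2(W)}\le\int_0^1t^{1/2}dt\,\||z|^{-2}\nabla\psi\|_{L^2(W)}$.
\end{proof}

For $\delta\in[0,1]$ write $\bD=(D^3,\delta D^4)$ and $U=U_0+\delta|D^4\psi|$. Let $W_n(z)=\max(1,|z|)^{-2n}$. Each of $W_n(z)$ and $\jb{w+z}^{-2n}$ is at most $C_n\jb w^{2n}$ times the other. So Lemma \ref{lem:hardy} and \eqref{eq:loc} give
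\begin{equation}\label{eq:Uw}
\|U\|_{L^2(W_n)}\le C_n\jb w^{2n}\|\varphi\|_{n,\delta}.
\end{equation}
Taking $w=0$, we see that $\jb v^{i-3-m}D^i\varphi\in L^2$ for $\varphi\in\cH_2$ and $i\le3$. The usual truncation and mollification then show that $C_c^\infty$ is dense in $\cH_2$, which completes the proof of \eqref{eq:chain}.

\begin{lem}\label{lem:point}
If $\bar\Phi$ dominates $\Phi$, then for smooth $\varphi$ and $z\neq0$,
\begin{align}
|\bD(\Phi a)-\Phi\,\cG\bD\psi|&\le C(1+\delta/|z|)\,\bar\Phi\,\cK U&&(0\le\delta\le1),\label{eq:P1}\\
|D^3(\Phi a)|&\le C(1+|z|/\delta)\,\bar\Phi\,\cK U&&(0<\delta\le1).\label{eq:P2}
\end{align}
The same bounds hold if $\beta$ is replaced by a smaller measure in the definitions of $a$ and $\cG$.
\end{lem}

\begin{proof}
Let $l\in\{3,4\}$ and expand $D^l(\Phi a)$ by Leibniz's rule and \eqref{eq:Apsi}. Apply \eqref{eq:K2} to the derivatives of $K_{(\pi-\theta)/2}\psi$. Use \eqref{eq:K3} to replace $D^j\cG\psi$ by $\cG D^j\psi$, and apply \eqref{eq:K1} to the latter when $j<l$. We find that $|D^l(\Phi a)-\Phi\,\cG D^l\psi|$ is at most
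\[C\bar\Phi\sum_{i=0}^l|z|^{i-l}\int\Big[\theta K_{\theta/2}+\int_0^{\theta/2}K_t\,dt+\sin^i(\theta/2)K_{(\pi-\theta)/2}\Big]|D^i\psi|\,\beta(d\theta).\]
Since $|z_\alpha(e)|=|z|\cos\alpha$, for $i\le3$ we have
\[|z|^{i-3}K_\alpha|D^i\psi|\le K_\alpha U_0,\qquad\cos^i\!\alpha\,|z|^{i-3}K_\alpha|D^i\psi|\le\cos^3\!\alpha\,K_\alpha U_0 .\]
So the preceding bound is at most $C\bar\Phi\,\cK U_0$ when $l=3$, and at most $C\bar\Phi(\cK|D^4\psi|+|z|^{-1}\cK U_0)$ when $l=4$. This proves \eqref{eq:P1}. To get \eqref{eq:P2}, add the estimate $|\cG D^3\psi|\le|z|\,\cK|D^4\psi|$, which follows from \eqref{eq:K1}.
\end{proof}

The values of $a$ on $B_R$ depend only on the values of $\psi$ on $B_R$. By mollification, \eqref{eq:KW} and Lemma \ref{lem:hardy}, the bound \eqref{eq:P2} therefore holds almost everywhere for $\varphi\in H^4_{\rm loc}$. Likewise \eqref{eq:P1} holds for $\varphi\in\cH_{n,\delta}$ when $\beta$ is replaced by a finite restriction. Whenever we use these bounds, the derivatives of $\Phi a$ are integrable near $z=0$. They are then its weak derivatives on all of $\rr^3$, because a point is removable for $W^{l,1}$.

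\subsubsection{Boundedness from $\cH_1$ to $\cH_2$}

\begin{prop}\label{prop:bd}
Let $\rho$ be a probability measure, let $\bar\Phi$ dominate $\Phi$, and let $\varphi\in\cH_1$. Then
\begin{equation}\label{eq:bd1}
\|J[\Phi,\rho]\varphi\|^2_{\cH_2}\le C_mE_p(\rho)\big(1+S_1(\bar\Phi,\rho)\big)\|\varphi\|^2_{\cH_1}.
\end{equation}
The same bound holds for $J^k[\Phi_\ep,\rho]$ with $\bar\Phi=\Phi_\ep$, uniformly in $k$. If $\bar\Phi$ vanishes outside $B_\delta$, where $0<\delta\le1$, then
\begin{equation}\label{eq:bd2}
\|J[\Phi,\rho]\varphi\|^2_{\cH_2}\le C_mE_p(\rho)\,S_\delta(\bar\Phi,\rho)\,\|\varphi\|^2_{m-2,\delta}.
\end{equation}
\end{prop}

\begin{proof}
With $z=v-w$, let
$\Sigma=\sup_v\int\bar\Phi(z)^2(1+|z|/\delta)^2\jb z^{-4}\rho(dw)$. By \eqref{eq:P2} and the Cauchy--Schwarz inequality,
\[|D^3J[\Phi,\rho]\varphi(v)|^2\le C\Sigma\int\jb z^4(\cK U(z))^2\rho(dw),\]
where $U$ depends on $w$. Multiply by $\jb v^{-2m}\le C_m\jb w^{2m}\jb z^{-2m}$ and integrate in $v$. By \eqref{eq:KW} and \eqref{eq:Uw} with $n=m-2$, the result is at most $C_m\Sigma\,E_{6m}(\rho)\|\varphi\|^2_{m-2,\delta}$. For $|v|\le1$, \eqref{eq:AC} gives
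\[|J[\Phi,\rho]\varphi(v)|^2\le C_m\Sigma\,E_{4m+6}(\rho)\|\varphi\|_{\cH_2}^2 .\]
It remains to bound $\Sigma$. For $\delta=1$ we have $\Sigma\le C(1+S_1(\bar\Phi,\rho))$, because $\gamma\le1$. If $\bar\Phi$ vanishes outside $B_\delta$, then $\Sigma\le4S_\delta(\bar\Phi,\rho)$.
\end{proof}

\subsubsection{The one-sided estimate}

The next result takes the place of the boundedness of the drift operator. When $\gamma>0$ and $\delta=0$, its constant involves only a moment of $\rho$.

\begin{prop}\label{prop:one}
There are integers $n_0\ge7$ and $k_0$, depending only on $\gamma$ and $\beta$, with the following property. Let $n\ge n_0$ and $k\ge k_0$. Let $\ep,\delta\in[0,1]$ be such that $(1+\delta/|z|)\Phi_\ep$ is bounded near $0$, and let $\rho$ be a probability measure with $E_{4n}(\rho)<\infty$. Then $J^k[\Phi_\ep,\rho]$ maps $\cH_{n,\delta}$ into itself, and
\[\big(J^k[\Phi_\ep,\rho]\varphi,\varphi\big)_{n,\delta}\le\Big[C_nE_{4n}(\rho)+S_1\big((1+\delta/|z|)\Phi_\ep,\rho\big)\Big]\|\varphi\|_{n,\delta}^2 .\]
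\end{prop}

\begin{proof}
Write $\Phi=\Phi_\ep\jb{z/k}^{-1}$ and $\hat\Phi=(1+\delta/|z|)\Phi$, which is a bounded function. Let $\beta_k$ be the restriction of $\beta$ to $(1/k,\pi/2]$, and define $a$ and $\cG$ using $\beta_k$. Fix $w$, and put
\[u=\bD\psi=\bD\varphi(w+\cdot),\qquad\omega(z)=\jb{w+z}^{-2n},\qquad\|\varphi\|=\|\varphi\|_{n,\delta}.\]
By \eqref{eq:P1}, \eqref{eq:KW} and \eqref{eq:Uw}, the function $v\mapsto(\Phi a)(v-w)$ belongs to $\cH_{n,\delta}$. Its norm is at most $\jb w^{3n}\|\varphi\|$ times a constant which may depend on $k$ and $\ep$. This proves the first assertion.

We claim that the scalar product of this function with $\varphi$ is at most
\begin{equation}\label{eq:claim}
C_n\jb w^{4n}\|\varphi\|^2+\int_{B_1}\hat\Phi^2|u|^2\omega\,dz .
\end{equation}
Integrating \eqref{eq:claim} against $\rho(dw)$ gives the proposition. The zeroth order part of the scalar product is at most $C_n\jb w^{2n+2}\|\varphi\|^2$, by \eqref{eq:incr} and \eqref{eq:sob}. By \eqref{eq:P1}, the remaining part is at most $I_1+CI_2$, where
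\[I_1=\int\omega\Phi\,u\cdot\cG u\,dz,\qquad I_2=\int\omega\hat\Phi\,|u|\,\cK U\,dz .\]
Let $R=\ell\jb w$, where $\ell\ge2$ will be chosen depending only on $n$, and let
\[F=\int_{|z|\ge R}\Phi|u|^2\omega\,dz .\]

\paragraph{Step 1.} We first bound $I_1$. Since $u\cdot(K_\alpha u-u)\le\frac12(K_\alpha|u|^2-|u|^2)$,
\[I_1\le\frac12\iint|u|^2\big(K^*_{\theta/2}(\omega\Phi)-\omega\Phi\big)\,dz\,\beta_k(d\theta).\]
Let $\alpha=\theta/2\le\pi/4$ and $y=z+|z|\,e\tan\alpha$, as in \eqref{eq:adj}. By \eqref{eq:C0}, $\cos^{-3}\!\alpha\,\Phi(y)\le(1+C\alpha)\Phi(z)$. Moreover,
\[\jb{w+y}^2=\jb{w+z}^2+|z|^2\tan^2\alpha+2|z|(w\cdot e)\tan\alpha .\]
If $|z|\ge R$, then $\jb{w+z}^2=|z|^2(1+O(1/\ell))$, and so
\[\jb{w+y}^2/\jb{w+z}^2=\cos^{-2}\alpha+O(\alpha/\ell).\]
We can therefore choose $\ell$ so that, for $|z|\ge R$,
\begin{equation}\label{eq:far}
\omega(y)\le(\cos^{2n}\alpha+\alpha)\,\omega(z),\qquad\tfrac12\le|z|^{2n}\omega(z)\le2 .
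\end{equation}
If $|z|<R$, then $|y-z|\le2\alpha R$, and $\omega(y)/\omega(z)\le(1+2\alpha R)^{2n}\le1+C_nR^{2n}\alpha$. Altogether,
\begin{equation}\label{eq:I1}
I_1\le\Big(C-\frac\lambda2\Big)F+C_nR^{2n}\int_{B_R}\Phi|u|^2\omega\,dz,\qquad\lambda=\int\big(1-\cos^{2n}(\theta/2)\big)\beta_k(d\theta).
\end{equation}

\paragraph{Step 2.} We now bound $I_2$. Since $w+B_R\subset B_{2R}$, \eqref{eq:loc} gives
\begin{equation}\label{eq:near}
\|u\|_{L^2(B_R)}+\|D^2\psi\|_{L^2(B_R)}\le C_nR^{2n}\|\varphi\|.
\end{equation}
Let $W=\Phi(z)|z|^{-2n}$ for $|z|\ge R$, extended by continuity as a constant on $B_R$. If $2n\ge C_0+2$, this weight is admissible at scale $R$ by \eqref{eq:C0}, and $W(0)\le1$. For $|z|\ge R$ we have $\hat\Phi\le2\Phi$, and $\omega\Phi$ is within a factor $2$ of $W$ by \eqref{eq:far}. By \eqref{eq:KW}, Lemma \ref{lem:hardy} and \eqref{eq:near}, the part of $I_2$ over $|z|\ge R$ is at most
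\[CF^{1/2}\|U\|_{L^2(W)}\le CF^{1/2}\big(F^{1/2}+C_nR^{2n}\|\varphi\|\big)\le CF+C_nR^{4n}\|\varphi\|^2 .\]
For the part over $B_R$ we use $\omega\le1$ and the same three results, with the weight $\mathbf 1_{B_R}$. This part is at most
\[\Big(\int_{B_R}\hat\Phi^2|u|^2\omega\Big)^{1/2}\|\cK U\|_{L^2(B_R)}\le C_nR^{2n}\|\varphi\|\Big(\int_{B_R}\hat\Phi^2|u|^2\omega\Big)^{1/2}.\]

\paragraph{Step 3.} Apply Young's inequality to the last expression, and also to the factor $C_nR^{2n}\Phi$ in \eqref{eq:I1}. We obtain
\[I_1+CI_2\le\Big(C_1-\frac\lambda2\Big)F+C_nR^{4n}\|\varphi\|^2+\int_{B_R}\hat\Phi^2|u|^2\omega\,dz,\]
where $C_1$ depends only on $\gamma$ and $\beta$. The quantity $\lambda$ is nondecreasing in $n$ and $k$. It tends to infinity as both do, because $\beta$ has infinite mass. So we can fix $n_0\ge\max(7,C_0/2+1)$ and $k_0$ such that $\lambda\ge2C_1$ for all $n\ge n_0$ and $k\ge k_0$. Since $\hat\Phi\le2R$ on $B_R\setminus B_1$, the bound \eqref{eq:claim} follows.
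\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}

From now on Assumption \ref{as:B} holds, and $\|\cdot\|$ denotes the norm of $\cH_2'$. Set
\[\ep=\ep_N=\begin{cases}0&\text{if }\gamma>0,\\ N^{-1/7}&\text{if }\gamma\le0,\end{cases}
\qquad\rho^N_t=\frac{\mu^N_t+f_t}2,\qquad J^N_t=J[\Phi_\ep,\rho^N_t].\]
Since $A\varphi$ is symmetric, the drift in \eqref{eq:semi} can be written as
\begin{equation}\label{eq:lin}
\begin{gathered}
b^N_t(\varphi)=\br{\sigma^N_t}{J^N_t\varphi}+r^N_t(\varphi),\\
r^N_t(\varphi)=\frac{\sqrt N}2\br{\mu^N_t\otimes\mu^N_t-f_t\otimes f_t}{(\Phi_0-\Phi_\ep)A\varphi}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:close}
There is a $\kappa>0$ such that, for $t\le T$ and $\ep\le r\le1$,
\begin{gather}
S_r(\Phi_0,f_t)\le Cr^\kappa,\qquad S_r(\Phi_\ep,\rho^N_t)\le Cr^\kappa+C\ep^{2+2\gamma}\|\sigma^N_t\|,\label{eq:S}\\
\|r^N_t\|\le C\ep^{1+\gamma}\big(1+\ep\|\sigma^N_t\|^2\big).\label{eq:r}
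\end{gather}
The first bound in \eqref{eq:S} holds for all $r\in(0,1]$.
\end{lem}

\begin{proof}
If $\gamma>0$, then $r^N_t=0$ and \eqref{eq:S} is immediate with $\kappa=2\gamma$. Let $\gamma\le0$ and $\kappa=3+2\gamma$. The first bound in \eqref{eq:S} follows from (B2).

We omit the indices $N$ and $t$, so that $\mu-f=\ep^{7/2}\sigma$. Fix $h\in C_c^\infty$ with $\mathbf 1_{B_2}\le h\le1$. For $\ell\le2$, the function $h((\cdot-v)/\ell)$ has norm at most $C\ell^{-3/2}$ in $\cH_2$, uniformly in $v$. Hence
\[\mu(v+B_\ell)\le C\ell^3+C\ep^{7/2}\ell^{-3/2}\|\sigma\| .\]
We have $\Phi_\ep\le C\max(|z|,\ep)^\gamma$. Multiplying the last bound by $\ell^{2\gamma}$ and summing over the values $\ell=2^j\ep\le2r$, $j\ge0$, gives the second bound in \eqref{eq:S}.

Applying \eqref{eq:incr} to $\psi$ and using \eqref{eq:sob}, we get $|A\varphi(v,w)|\le C|z|^{3/2}\jb w^{2m}\|\varphi\|_{\cH_2}$ for $|z|\le1$. Therefore
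\begin{equation}\label{eq:r2}
\|r^N_t\|\le C\ep^{-7/2}\,\ep^{3/2+\gamma}\iint_{|v-w|\le\ep}\jb w^{2m}\,(\mu\otimes\mu+f\otimes f)(dv,dw).
\end{equation}
For $x\in\ep\mathbb Z^3$ let $h_x=h((\cdot-x)/\ep)$. The double integral in \eqref{eq:r2} is at most
\[C\sum_x\jb x^{2m}\big(\br\mu{h_x}^2+\br f{h_x}^2\big)\le C\sum_x\jb x^{2m}\big(\br f{h_x}^2+\ep^7\br\sigma{h_x}^2\big).\]
By (B1) and (B2), $\sum_x\jb x^{2m}\br f{h_x}^2\le C\ep^3$. The supports of the $h_x$ have bounded overlap, so finite sums satisfy
\[\Big\|\sum_xc_xh_x\Big\|^2_{\cH_2}\le C\ep^{-3}\sum_xc_x^2\jb x^{-2m}.\]
By duality, $\sum_x\jb x^{2m}\br\sigma{h_x}^2\le C\ep^{-3}\|\sigma\|^2$. The double integral is thus at most $C\ep^3(1+\ep\|\sigma\|^2)$, and \eqref{eq:r} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For $K,L\ge1$ let
\[\tau=\inf\big\{t\le T:\ \|\sigma^N_t\|>K\text{ or }E_p(\mu^N_t)>L\big\},\qquad\inf\emptyset=\infty .\]
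Since $\gamma>-1$, Lemma \ref{lem:close} shows that for $N\ge N_0(K)$ and $t<\tau$,
\begin{equation}\label{eq:stop}
S_1(\Phi_\ep,\rho^N_t)\le C,\qquad\|r^N_t\|\le1,
\end{equation}
where $C$ does not depend on $K$.

Let $\varphi_t\in\cH_2$ be the Riesz representative of $\sigma^N_t$. By Proposition \ref{prop:one} with $n=m$ and $\delta=0$, for $t<\tau$ and $k\ge k_0$,
\[\br{\sigma^N_t}{J^k[\Phi_\ep,\rho^N_t]\varphi_t}=\big(J^k[\Phi_\ep,\rho^N_t]\varphi_t,\varphi_t\big)_{\cH_2}\le CL\|\sigma^N_t\|^2 .\]
The left side is an integral against the signed measure $\sigma^N_t$, which has a finite moment of order $p$. By \eqref{eq:Jk} we may let $k\to\infty$. Together with \eqref{eq:lin} and \eqref{eq:stop}, this gives
\[b^N_t(\varphi_t)\le CL\big(1+\|\sigma^N_t\|^2\big),\qquad t<\tau .\]
It\^o's formula in $\cH_2'$ shows that $\|\sigma^N_t\|^2-2\int_0^tb^N_s(\varphi_s)\,ds-Q^N_t$ is a local martingale. By \eqref{eq:trace}, the process
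\[e^{-CL(t\wedge\tau)}\big(1+\|\sigma^N_{t\wedge\tau}\|^2\big)\]
is then a nonnegative supermartingale given the initial configuration. The maximal inequality yields, for $N\ge N_0(K)$,
\begin{equation}\label{eq:tau}
\pp(\tau\le T)\le\pp\Big(\sup_{t\le T}E_p(\mu^N_t)\ge L\Big)+\ee\Big[\min\Big(1,\frac{e^{CLT}(1+\|\sigma^N_0\|^2)}{K^2}\Big)\Big].
\end{equation}
By Lemma \ref{lem:mom} and (B3), the right side can be made arbitrarily small, uniformly in $N$, by choosing first $L$ and then $K$. For each fixed $N$ the variable $\sup_{t\le T}\|\sigma^N_t\|$ is finite almost surely, so the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

By \eqref{eq:tau}, it suffices to make each estimate before the stopping time $\tau$, for fixed $K$ and $L$ and large $N$.

We will use the following remark. The set of probability measures with $E_p\le L$ is compact in the weak topology, and the norm of $\cH_2'$ metrizes this topology on it. If $\Psi$ is a continuous function on $\rr^3$, with values in a Hilbert space and growth of order less than $p$, then $\rho\mapsto\int\Psi\,d\rho$ is uniformly continuous on this set. Theorem \ref{thm:lln} and Lemma \ref{lem:mom} therefore give
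\begin{equation}\label{eq:weak}
\sup_{t\le T}\Big\|\int\Psi\,d(\mu^N_t-f_t)\Big\|\longrightarrow0\quad\text{in probability}.
\end{equation}
The same holds for functions on $\rr^6$ and the product measures.

\paragraph{Step 1.} We prove that $(\sigma^N,Z^N)$ is tight in $D([0,T],\cH_1'\times\cH_1')$. By Aldous' criterion \citep{joffeMetiv}, we must check that the marginals at fixed times are tight, and that increments over short intervals starting at stopping times are uniformly small in probability.

Both processes are bounded in probability in $\cH_2'$, by Theorem \ref{thm:lln} and \eqref{eq:trace}. Since balls of $\cH_2'$ are compact in $\cH_1'$, the marginals are tight. By \eqref{eq:lin}, \eqref{eq:bd1} and \eqref{eq:stop}, the norm of $b^N_t$ in $\cH_1'$ is bounded for $t<\tau$ by a constant depending only on $K$ and $L$. By \eqref{eq:trace}, an increment of $Z^N_{\cdot\wedge\tau}$ over an interval of length $h$ starting at a stopping time has second moment at most $CLh$. This gives the second condition.

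Before $\tau$, every velocity satisfies $\jb{V^i_t}^p\le NL$. By \eqref{eq:sob}, every jump which the two processes can make at such a time has norm at most
\begin{equation}\label{eq:jump}
CN^{-1/2}(NL)^{2m/p}=CL^{1/3}N^{-1/6}.
\end{equation}
Hence all limit points have continuous paths.

\paragraph{Step 2.} We identify the limit of $(\sigma^N_0,Z^N)$. Let $\varphi_1,\dots,\varphi_k\in\cH_1$. The functions $\Phi_0\Gamma(\varphi_i,\varphi_j)$ are continuous, with growth of order at most $4m+3<p$. By \eqref{eq:weak}, the brackets \eqref{eq:bracket} converge in probability to the continuous deterministic limits in \eqref{eq:cov}. By \eqref{eq:jump}, the compensator of the sum of the squares of the jumps exceeding any fixed size tends to $0$ in probability. Under these two conditions, the martingale central limit theorem \citep[Section VIII.3]{jacodShir} gives the convergence of $(Z^N(\varphi_i))_{i\le k}$ to the continuous Gaussian martingale with the limiting brackets.

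The same argument applies under $\pp(\,\cdot\mid\sigma^N_0\in B)$, for any continuity set $B$ of positive mass for the law of $\sigma_0$. Thus $(\sigma^N_0,Z^N)$ converges in distribution to $(\sigma_0,Z)$, with $Z$ independent of $\sigma_0$.

\paragraph{Step 3.} We claim that for every $\varphi\in\cH_1$,
\begin{equation}\label{eq:JN}
\sup_{t\le T}\|J^N_t\varphi-J_t\varphi\|_{\cH_2}\longrightarrow0\quad\text{in probability}.
\end{equation}
Fix $r\in(0,1]$. For $N$ so large that $\ep\le r$, write
\[J^N_t-J_t=J[\Phi_\ep-\Phi_r,\rho^N_t]+J[\Phi_r,\rho^N_t-f_t]+J[\Phi_r-\Phi_0,f_t].\]
Let $t<\tau$. By \eqref{eq:bd2} and \eqref{eq:S}, the first and third operators applied to $\varphi$ have squared norm at most
$CL(r^\kappa+K\ep^{2+2\gamma})\|\varphi\|^2_{\cH_1}$.

The second one gives $\frac12\int\Psi\,d(\mu^N_t-f_t)$, where $\Psi(w)=J[\Phi_r,\delta_w]\varphi$. Since $\Phi_r$ is bounded near $0$, \eqref{eq:bd1} shows that $\|\Psi(w)\|_{\cH_2}$ grows at most like $\jb w^{3m}$. The operator $J[\Phi_r,\delta_w]$ is the conjugate of $J[\Phi_r,\delta_0]$ by a translation, and translations act strongly continuously on $\cH_1$ and $\cH_2$. So $\Psi$ is continuous and \eqref{eq:weak} applies. Letting $N\to\infty$ and then $r\to0$ proves \eqref{eq:JN}.

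\paragraph{Step 4.} We show that limit points solve \eqref{eq:clt}. By \eqref{eq:semi}, \eqref{eq:lin}, \eqref{eq:r}, \eqref{eq:JN} and Theorem \ref{thm:lln}, for every $\varphi\in\cH_1$ and $t\le T$,
\[\br{\sigma^N_t}\varphi-\br{\sigma^N_0}\varphi-\int_0^t\br{\sigma^N_s}{J_s\varphi}\,ds-Z^N_t(\varphi)\longrightarrow0\quad\text{in probability}.\]
Take a subsequence along which $(\sigma^N,Z^N,\sup_t\|\sigma^N_t\|)$ converges in distribution. By Skorohod's representation we may assume that it converges almost surely. Let $(\sigma,Z)$ be the limit of the first two coordinates.

For each $s$, the sequence $\sigma^N_s$ converges in $\cH_1'$, and it is bounded in $\cH_2'$ uniformly in $s$. Since $\cH_1$ is dense in $\cH_2$, it converges weakly in $\cH_2'$, and $\sup_s\|\sigma_s\|<\infty$. As $J_s\varphi$ is bounded in $\cH_2$, we can pass to the limit in the time integral by dominated convergence. Letting $\varphi$ and $t$ range over countable dense sets gives \eqref{eq:clt}. The integrand $J_s^*\sigma_s$ is bounded and weakly measurable in the separable space $\cH_1'$, so the integral is a Bochner integral.

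\paragraph{Step 5.} We prove pathwise uniqueness. The difference $\zeta$ of two solutions with the same $\sigma_0$ and $Z$ satisfies
\[\zeta_t=\int_0^tJ_s^*\zeta_s\,ds\quad\text{in }\cH_1',\qquad M:=\sup_{t\le T}\|\zeta_t\|<\infty .\]
The equation does not hold in $\cH_2'$, so we use a family of weaker norms. For $\delta\in(0,1]$, the norm $\|\cdot\|_{m-2,\delta}$ is an equivalent Hilbert norm on $\cH_1$. Let $|\cdot|_\delta$ be its dual norm, and let $\varphi_t$ be the corresponding Riesz representative of $\zeta_t$. For almost every $t$,
\begin{equation}\label{eq:uniq}
\frac12\frac d{dt}|\zeta_t|_\delta^2=\br{\zeta_t}{J[\Phi_\delta,f_t]\varphi_t}+\br{\zeta_t}{J[\Phi_0-\Phi_\delta,f_t]\varphi_t}.
\end{equation}

We have $(1+\delta/|z|)\Phi_\delta\le5\Phi_0$. So Proposition \ref{prop:one}, with $n=m-2$ and $\ep=\delta$, and \eqref{eq:S} give
\[\br{\zeta_t}{J^k[\Phi_\delta,f_t]\varphi_t}=\big(J^k[\Phi_\delta,f_t]\varphi_t,\varphi_t\big)_{m-2,\delta}\le C|\zeta_t|_\delta^2,\]
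with $C$ independent of $\delta$ and $k$. By Proposition \ref{prop:bd}, the functions $J^k[\Phi_\delta,f_t]\varphi_t$ are bounded in $\cH_2$. They converge pointwise by \eqref{eq:Jk}, and hence weakly in $\cH_2$. Since $\zeta_t\in\cH_2'$, the first term on the right side of \eqref{eq:uniq} is at most $C|\zeta_t|^2_\delta$.

By \eqref{eq:bd2} and \eqref{eq:S}, the second term is at most $CM\delta^{\kappa/2}|\zeta_t|_\delta$. Gronwall's lemma now gives
\[|\zeta_t|_1^2\le|\zeta_t|_\delta^2\le CM^2\delta^\kappa .\]
Letting $\delta\to0$, we conclude that $\zeta=0$.

\paragraph{Step 6.} Consider the set of triples $(\sigma_0,Z,\sigma)$, with $Z$ and $\sigma$ in $C([0,T],\cH_1')$, which satisfy \eqref{eq:clt} and $\sup_t\|\sigma_t\|<\infty$. By the argument of Step 4 it is a countable union of closed sets. By Step 5 its projection onto $(\sigma_0,Z)$ is injective. An injective Borel map between standard Borel spaces has Borel range and a Borel inverse (the Lusin--Souslin theorem). Hence $\sigma$ is a fixed Borel function of $(\sigma_0,Z)$, and its distribution is determined by theirs.

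By Steps 2 and 4, all limit points of $\sigma^N$ have the same distribution. Together with Step 1, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:iid}}

We have $\ee\,E_p(\mu^N_0)=E_p(f_0)<\infty$. The variables $\delta_{V^i_0}-f_0$ are independent, identically distributed and centered in $\cH_2'$. By \eqref{eq:sob}, their second moment is at most $CE_{4m}(f_0)$. The central limit theorem in a separable Hilbert space shows that $\sigma^N_0$ converges in distribution in $\cH_2'$ to the stated Gaussian variable. This gives (B3) and the convergence in $\cH_1'$.

Let $\sigma$ and $\tilde\sigma$ be independent copies of the limit process, and let $a^2+b^2=1$. By linearity, $a\sigma+b\tilde\sigma$ solves \eqref{eq:clt} with an initial condition and a noise whose joint distribution is that of $(\sigma_0,Z)$. By uniqueness, it has the same distribution as $\sigma$. Every finite linear combination of the variables $\sigma_t(\varphi)$ is therefore strictly stable of index $2$, that is, centered Gaussian.\qed

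\end{document}
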